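\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[path integral for real actions]{A Convergent Path Integral for Real Actions \\ on Symmetric Spaces and Coadjoint Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathcal{H}}
\def\A{\mathcal{A}}
\def\sgn{\operatorname{sgn}}
\def\Tr{\operatorname{Tr}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\st}[1]{\par\vspace{0.3cm}\noindent{\bf #1}\ }
\newcommand{\pf}{\par\vspace{0.2cm}\noindent{\it Proof:}\ }
\newcommand{\ex}[1]{\par\vspace{0.3cm}\noindent{\it #1:}\ }
\newcommand{\gap}{\par\vspace{0.3cm}}

\begin{document}

\begin{abstract}
We prove that Feynman's phase space integral converges, with no regularization, on every integral coadjoint orbit of a compact Lie group, in particular on the hermitian symmetric spaces of compact type. The measure is Liouville's and the integrand is $e^{iS/\hbar}$, where $S$ is the real action of a path with $N$ pieces. The limit is a unitary propagator on the irreducible representation attached to the orbit. For paths built from classical arcs the error is $O(1/N\hbar)$. For geodesic polygons, the midpoint rule gives Weyl ordering to first order, and the classical limit is the central variational principle. Convergence is an effect of positive curvature: the same scheme fails on flat and on noncompact hermitian symmetric spaces.
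\end{abstract}

\maketitle

\section{Introduction}

According to Dirac and Feynman, a quantum amplitude is a sum over histories in which every history counts with the same modulus and with a phase given by its classical action \cite{FH}. When the phase space $(M,\omega)$ is not a cotangent bundle, the action at hand is the hamiltonian one: the symplectic area enclosed by the path, minus the time integral of the hamiltonian. The basic instance is spin, whose phase space is the sphere and which was already singled out in \cite{FH} as a serious difficulty for the method. Integrals of this kind were proposed for the sphere in \cite{NR} and for coadjoint orbits of compact groups in \cite{AFS}, where they should produce the irreducible representations. In gauge theory they are used to represent Wilson loops \cite{DP}.

Giving them a meaning is another matter. The computations in \cite{AFS}\cite{NR} rely on special Darboux coordinates, which break the symmetry. The invariant constructions, on the other hand, change the modulus of the integrand. Slicing with coherent states \cite{Kl} makes the action complex, so that steps longer than $\sqrt{\hbar}$ are suppressed. The rigorous continuous versions \cite{BLW}\cite{Ch1}\cite{DK} insert a Wiener measure and send its diffusion constant to infinity. In both cases it is the damping factor which selects the quantum Hilbert space. Real actions are known to suffice on $\R^{2n}$, where the integrals are oscillatory and reproduce iterated Moyal products \cite{Be}\cite{Oz}. We know of no convergence theorem for an invariant integral with real action on a compact curved phase space, even on the sphere.

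The classical part of such a theory was supplied by Rios and Ozorio de Almeida \cite{RO}, with Weyl quantization in view \cite{RT}\cite{We}. On a symmetric symplectic space they obtained their central variational principle as the limit of the polygonal actions
\[
S \ = \ \{\mbox{symplectic area of a geodesic polygon}\}\ -\ \frac{t}{N}\sum_j h(m_j,t_j)\ ,
\]
where the $m_j$ are the midpoints of the sides.

We show that on spaces of compact type these actions can simply be integrated. For $\hbar=1/k$ and an explicit constant $d_k$, integration over the vertices of closed polygons gives
\[
\lim_{N\to\infty}\ d_k^{\,N}\int_{M^N} e^{iS/\hbar}\,dx_1\cdots dx_N \ = \ \Tr U(t)\ .
\]
Here $dx$ is the normalized Liouville measure and $U(t)$ is the unitary propagator of a quantization of $h$, acting on the irreducible space $\H_k$ of geometric quantization. Open polygons give the kernel of $U(t)$, uniformly in the endpoints. Every integral converges absolutely and every integrand has modulus one. With suitable sides and sampling of $h$, the same holds on {\it all} integral coadjoint orbits of compact groups. This is Theorem 5.1, our main result.

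The reason is seen in the operator $K$ which adds one side to a polygon. On flat space $K$ is an involution, so its powers select nothing ($\S$ 2). After defining the integrals on curved spaces ($\S$ 3), we prove in $\S$ 4 that on a compact orbit $K$ is the identity on $\H_k$ and has norm at most $1-c\hbar$ on the orthogonal complement. When $\mathrm{Ric}=\kappa\,\omega$, one of its eigenvalues is
\[
-\,\frac{1}{1+2\kappa\hbar}\ .
\]
Thus positive curvature does the work usually assigned to the regularization, while zero or negative curvature prevents convergence. The limit $N\to\infty$ is taken in $\S$ 5, with errors explicit in $\hbar$. In $\S$ 6 we identify the ordering given by the midpoint rule and obtain the character formula of \cite{AFS}\cite{DP}. In $\S$ 7 we recover the central variational principle as $\hbar\to0$.

Several of our tools are old. The operator $K$ is a Knapp--Stein intertwining operator of the complexified group \cite{KS}, and we factor it over the positive roots by the method of Gindikin and Karpelevich \cite{GK}, in coordinates like those of \cite{Lu}. The parallel factorization of the projection onto $\H_k$ is a form of the extremal projector \cite{AST}. Spectra of closely related operators were computed, for other purposes, on the sphere \cite{HS} and on hermitian symmetric spaces \cite{HO}. The passage from a spectral gap to a product formula is a Zeno argument, as in \cite{MW}. Our contribution is the recognition of $K$ inside the real action, the gap of order $\hbar$ on all orbits, and the resulting convergence theorem. The sphere, where everything is explicit, accompanies the text as an example.

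\section{Polygons on Flat Spaces}

On $\R^{2n}$, the closed polygon with vertices $x_0,\dots,x_N=x_0$ has symplectic area $\frac12\sum_j\omega(x_{j-1},x_j)$. Integrating $e^{i\,\mathrm{area}/\hbar}$ over the vertices therefore amounts to iterating
\[
K\psi(y)=(4\pi\hbar)^{-n}\int e^{i\omega(x,y)/2\hbar}\,\psi(x)\,dx\ . \tag{2.1}
\]
This is a symplectic Fourier transform. It is unitary on $L^2(\R^{2n})$, it fixes the gaussian $e^{-|x|^2/4\hbar}$, and Fourier inversion gives $K^2=1$. Hence $K^N$ alternates between $K$ and the identity, reflecting the difference between even and odd polygons discussed in \cite{RO}. There is no limit, and no irreducible subspace is distinguished. We now build the analogue of (2.1) on curved spaces.

\section{Paths and Actions on Coadjoint Orbits}

Let $G$ be a compact simply connected Lie group with maximal torus $T$, and let $\rho$ be half the sum of the positive roots. Let $V$ be the irreducible representation with highest weight $\lambda\neq0$ and unit highest weight vector $v$. Scalar products are linear in the first argument. The orbit $Y=Gv$ is a circle bundle over a complex submanifold $M\subset\mathbb{P}(V)$, of complex dimension $n$, which is the coadjoint orbit of $\lambda$. The connection form $\alpha=\mathrm{Im}\la dy,y\ra$ defines the K\"ahler form by $d\alpha=\omega$. All integral coadjoint orbits arise in this way, among them the prequantized hermitian symmetric spaces of compact type, which we call simply {\it symmetric}.

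We use the same letter for a point of $M$ and for a unit vector over it, and we write $dx$ for the invariant probability measure. Let $\hbar=1/k$, with $k$ a positive integer. The prequantum space $\mathcal{L}_k$ consists of the square integrable functions on $Y$ with $\psi(e^{i\theta}y)=e^{ik\theta}\psi(y)$. Horizontal differentiation is denoted by $\nabla$; its curvature is $-ik\omega$. By the Borel--Weil theorem, the holomorphic subspace $\H_k\subset\mathcal{L}_k$ is irreducible and spanned by the functions $\la\,\cdot\,,z\ra^k$, $z\in Y$. By Schur's lemma, the orthogonal projection $\Pi$ onto $\H_k$ has kernel $\dim\H_k\,\la y,x\ra^k$. We write $\mathcal{T}(f)=\Pi f\Pi$ for the Toeplitz operators.

As in \cite{RO}, hamiltonian fields are given by $v_h\rfloor\omega=-dh$, that is, $v_h=J\,\mathrm{grad}\,h$. The field $v_h$ lifts to a field $\xi_h$ on $Y$ which preserves $\alpha$ and acts on $\mathcal{L}_k$ by
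\[
\xi_h\psi=\nabla_{v_h}\psi+ikh\psi\ . \tag{3.1}
\]

\st{Definition 3.1} {\it A curve in $M$ is a {\bf side} if the endpoints $x,y$ of its horizontal lift satisfy $\la y,x\ra>0$.}

\gap
This is Pancharatnam's condition that $x$ and $y$ be in phase. Almost every pair of points is joined by a natural side; for the second statement below compare \cite{Bc}.

\st{Lemma 3.1} {\it Let $H_\lambda$ be the hermitian operator on $V$ given by the element of the Cartan subalgebra dual to $\lambda$, and put $H_y=gH_\lambda g^{-1}$ for $y=gv$. If $\la x,y\ra\neq0$, the gradient line of the height function $z\mapsto\la H_yz,z\ra$ which starts at $x$ is a side from $x$ to $y$. If $M$ is symmetric and $x,y$ are joined by a unique shortest geodesic, this geodesic is a side.}

\pf The gradient line lifts to $e^{\tau H_y}x/|e^{\tau H_y}x|$, which is horizontal because $H_y$ is hermitian. The top eigenvalue of $H_y$ is simple, with eigenvector $y$. So the lift converges exponentially, as $\tau\to\infty$, to the unit multiple of $y$ which is in phase with $x$.

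In the symmetric case we use the polysphere theorem \cite{He}. After a motion in $G$, we have $x=v$ and the geodesic lifts horizontally to $\exp(\tau\sum_i a_iX_i)v$, $0\le\tau\le1$. Here $X_i$ is the matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $i$-th of the commuting copies of $su(2)$ attached to strongly orthogonal positive roots. Changing $a_i$ by $\pi$ does not move the endpoint in $M$, so the hypothesis forces $|a_i|<\pi/2$. The vector $v$ is a highest weight vector for each copy, of weight $n_i$ say. Hence the scalar product of the endpoints is $\prod_i(\cos a_i)^{n_i}>0$. \ $\square$

\gap
For a path $\nu$ from $x$ to $y$, with $\la x,y\ra\ne0$, let $\A(\nu)$ be the symplectic area of a surface bounded by $\nu$ and by a side from $y$ back to $x$. The holonomy of this circuit is $e^{-i\A(\nu)}$. Therefore $\A(\nu)$ modulo $2\pi$ depends neither on the surface nor on the choice of sides. We fix $t>0$ and put $\varepsilon=t/N$, $t_j=j\varepsilon$ and
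\[
d_k=\prod_{\beta>0}\frac{\la\rho+k\lambda/2,\beta^\vee\ra}{\la\rho,\beta^\vee\ra}\ =\ O(k^n)\ . \tag{3.2}
\]
We shall integrate over two families of paths.

\st{Definition 3.2} {\it Let $h$ be a smooth real function on $M\times[0,t]$, with flow $\varphi_j$ from time $t_{j-1}$ to time $t_j$. The {\bf broken trajectory} $\nu$ from $x$ to $y$ with nodes $x_1,\dots,x_N$ consists of the classical arcs from $x_j$ to $\varphi_j(x_j)$, joined in order to each other and to $x$ and $y$ by sides, which are traversed in zero time. We set}
\[
S=\A(\nu)-\int_\nu h\,dt'\ ,\qquad I_N(y,x)=d_k^{\,N+1}\int_{M^N}e^{iS/\hbar}\,dx_1\cdots dx_N\ . \tag{3.3}
\]

\st{Definition 3.3} {\it A {\bf two-point hamiltonian} is a bounded measurable real function $h(y,x,t')$, symmetric in $(y,x)$ and uniformly Lipschitz in $t'$. For the {\bf polygon} $\nu$ with vertices $x=x_0,x_1,\dots,x_N=y$ we set}
\[
S=\A(\nu)-\varepsilon\sum_{j=1}^N h(x_j,x_{j-1},t_j)\ ,\qquad I_N(y,x)=d_k^{\,N}\int_{M^{N-1}}e^{iS/\hbar}\,dx_1\cdots dx_{N-1}\ . \tag{3.4}
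\]

\ex{Examples} On any orbit, a smooth hamiltonian gives the {\it trapezoidal rule} $\frac12(h(x)+h(y))$. On a symmetric space it also gives the {\it central rule} $h(m)$, where $m$ is the midpoint of the shortest geodesic, defined for almost all $(y,x)$. In that case (3.4) is the polygonal action in formula (8.2) of \cite{RO}, and (3.3) is the functional in their formula (8.1).

\gap
For $z\in\C$ write $\sgn z=z/|z|$, with $\sgn0=0$. The {\it transfer operator} $K$ on $\mathcal{L}_k$ is defined by the hermitian kernel
\[
K(y,x)=d_k\,(\sgn\la y,x\ra)^k\ . \tag{3.5}
\]
Let $\tilde\varphi_j$ be the lift of $\varphi_j$ generated by $\xi_h$, and let $\Phi_j$ be the unitary operator $\psi\mapsto\psi\circ\tilde\varphi_j^{-1}$. For a two-point hamiltonian, let $K_j$ have kernel $K(y,x)e^{-ik\varepsilon h(y,x,t_j)}$. Whenever a kernel is evaluated at two points of $M$, we take the unit vectors in phase.

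\st{Lemma 3.2} {\it The integral $I_N(y,x)$ is the kernel of $U_N=K\Phi_NK\cdots K\Phi_1K$ for broken trajectories, and of $U_N=K_N\cdots K_1$ for polygons.}

\pf The horizontal lift of a side starting at $x_{j-1}$ ends at $\sgn\la x_{j-1},x_j\ra\,x_j$, while the lift of the whole path starting at $x$ ends at $e^{-i\A(\nu)}y$. For a polygon this says that $\prod_j\sgn\la x_j,x_{j-1}\ra=e^{i\A(\nu)}$, which is the second claim.

For the first, $K\Phi_j$ has kernel $K(y,\tilde\varphi_jx)$, since $\varphi_j$ preserves volume. By (3.1), $\tilde\varphi_jx_j$ is the horizontal transport of $x_j$ along the $j$-th arc, multiplied by $e^{i\int h\,dt'}$. So each arc contributes its horizontal transport and the factor $e^{-ik\int h\,dt'}$, and we conclude as before. \ $\square$

\section{The Transfer Operator}

Let $r$ be the number of positive roots and put $\Lambda_k=\max_{\beta>0}\la\rho+k\lambda/2,\beta^\vee\ra=O(k)$. Everything rests on the following estimate.

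\st{Theorem 4.1} {\it The operator $K$ is the identity on $\H_k$, preserves $\H_k^\perp$, and satisfies}
\[
\|K-\Pi\|\ \le\ 1-\gamma_k\ ,\qquad \gamma_k=\frac{1}{10\,r\Lambda_k}\ . \tag{4.1}
\]

\gap
For the proof we need coordinates on $G/T$. Let $\Sigma$ be the set of matrices $u\in SU(2)$ whose upper left entry $a(u)$ is positive. It represents almost all of $SU(2)/U(1)$ and so carries a probability measure $du$, under which $a(u)^2$ is uniform on $[0,1]$. Order the positive roots $\beta_1,\dots,\beta_r$ by a reduced word for the longest Weyl group element. Let $\iota_j:SU(2)\to G$ be the homomorphism attached to $\beta_j$, and put
\[
p_j=\la\rho,\beta_j^\vee\ra\ge1\ ,\qquad s_j=\tfrac{k}{2}\la\lambda,\beta_j^\vee\ra\ge0\ .
\]
The next two facts are classical. They are proved in the Appendix.

\st{Lemma 4.1} {\it The map $(u_1,\dots,u_r)\mapsto u=\iota_r(u_r)\cdots\iota_1(u_1)$ carries the measure $\prod_jp_j\,a(u_j)^{2p_j-2}du_j$ on $\Sigma^r$ to the invariant probability measure on $G/T$. Moreover $\la uv,v\ra=\prod_ja(u_j)^{\la\lambda,\beta_j^\vee\ra}$.}

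\st{Lemma 4.2} {\it Let $q>0$, and let $2s$ and $l$ be nonnegative integers. In the representation of $SU(2)$ with highest weight $2s+2l$, the operator $(q+s)\int_\Sigma a(u)^{2q-2}\,u\,du$ multiplies the vector of weight $2s$ by}
\[
\prod_{i=1}^{l}\frac{q-s-i}{q+s+i}\ . \tag{4.2}
\]

\par\vspace{0.2cm}\noindent{\it Proof of Theorem 4.1:}
By $\psi(g)=\psi(gv)$ we regard $\mathcal{L}_k$ as a subspace of
\[
\mathcal{L}=\{\psi\in L^2(G)\ :\ \psi(g\tau)=\tau^{k\lambda}\psi(g)\ \mbox{ for }\tau\in T\}\ .
\]
For $\sigma=0,1$ put $q_j^\sigma=p_j+\sigma s_j$ and define
\[
B_j^\sigma\psi(g)=(q^\sigma_j+s_j)\int_\Sigma a(u)^{2q_j^\sigma-2}\,\psi(g\,\iota_j(u))\,du\ .
\]
These operators preserve $\mathcal{L}$, because conjugation by $T$ preserves $\iota_j(\Sigma)$, the function $a$ and the measure $du$.

By (3.5), $K\psi(g)=d_k\int_G(\sgn\la v,uv\ra)^k\psi(gu)\,du$, and the integrand depends only on $uT$. We evaluate it on the representatives of Lemma 4.1, where the phase is $1$. Since $d_k=\prod_j(p_j+s_j)/p_j$, we obtain the first of the identities
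\[
K=B^0_r\cdots B^0_1\ ,\qquad \Pi=B^1_r\cdots B^1_1\qquad\mbox{on }\mathcal{L}_k\ . \tag{4.3}
\]
The second follows in the same way, from $\la v,uv\ra^k=\prod_ja(u_j)^{2s_j}$ and Weyl's formula $\dim\H_k=\prod_j(p_j+2s_j)/p_j$.

Under right translation by $\iota_j(SU(2))$, every element of $\mathcal{L}$ has weight $2s_j$. Thus $\mathcal{L}$ is the orthogonal sum of its components of highest weight $2s_j+2l$, $l\ge0$. Let $P_j$ project onto the component $l=0$. Each factor in (4.2) has modulus less than $1$. So $B_j^0$ and $B_j^1$ are self-adjoint, equal to the identity on the range of $P_j$, and strictly contracting on its complement. The norm $\theta_j$ of $B^0_j$ on that complement satisfies
\[
1-\theta_j^2\ \ge\ \frac{4p_j(s_j+1)}{(p_j+s_j+1)^2}\ \ge\ \frac{4(p_j+s_j)}{(p_j+s_j+1)^2}\ \ge\ \frac1{\Lambda_k}\ . \tag{4.4}
\]

If $\psi\in\H_k$, the second product in (4.3) preserves its norm. Applying the factors one at a time, we get $P_j\psi=\psi$ for every $j$. Hence $K\psi=\psi$. Being self-adjoint, $K$ then preserves $\H_k^\perp$.

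Now let $\Pi\psi=0$. Put $\psi_0=\psi$, $\psi_j=B_j^0\psi_{j-1}$ and $e_j=\|(1-P_j)\psi_{j-1}\|$. By (4.4) we have $e_j^2\le\Lambda_k(\|\psi_{j-1}\|^2-\|\psi_j\|^2)$. On the other hand, the difference of the two products in (4.3) telescopes:
\[
K\psi=(K-\Pi)\psi=\sum_{j=1}^rB^1_r\cdots B^1_{j+1}\,(B_j^0-B_j^1)\,\psi_{j-1}\ .
\]
Since $B_j^0-B_j^1$ vanishes on the range of $P_j$, the $j$-th term has norm at most $2e_j$. Therefore
\[
\|K\psi\|^2\ \le\ 4r\sum_je_j^2\ \le\ 4r\Lambda_k\left(\|\psi\|^2-\|K\psi\|^2\right)\ .
\]
This gives $\|K\psi\|^2\le(1-1/5r\Lambda_k)\|\psi\|^2$, which implies (4.1). \ $\square$

\gap
To exhibit the role of curvature, we admit for a moment the spaces $\R^{2n}$ and the irreducible hermitian symmetric spaces of noncompact type. There, $Y$ is the manifold of unit coherent vectors in Fock space or in a scalar holomorphic discrete series representation. We take $k$ large and define $K$ by (3.5), with the Liouville measure and $d_k^{-1}=\int|\la x,y\ra|^kdx$. A holomorphic section $\psi$ which decays fast enough again satisfies $K\psi=\psi$. Indeed, the holomorphic function $\psi/\la\,\cdot\,,y\ra^k$ has the mean value property for the circle of rotations about $y$.

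\st{Proposition 4.1} {\it Let $M$ be one of these spaces or a compact orbit, and suppose that $\mathrm{Ric}=\kappa\,\omega$. Then $K$ has a square integrable eigenfunction with eigenvalue $-k/(k+2\kappa)$. Consequently, among flat and irreducible hermitian symmetric spaces, the powers $K^N$ converge exactly on those of compact type.}

\pf Let $A$ be a nonzero element of the Lie algebra, a translation in the flat case. Its hamiltonian is $f(x)=\mathrm{Im}\la Ax,x\ra$. It satisfies $\xi_f(x)=Ax$ and the Matsushima--Lichnerowicz equation $\Delta f=-2\kappa f$, where $\Delta=\mathrm{div}\,\mathrm{grad}$.

The field $\eta=\mathrm{grad}f$ has horizontal lift $-iAx-f(x)x$. Since $-iA$ is hermitian, the derivatives of $\la y,x\ra$ along $\eta$ in $y$ and in $x$ differ by a real multiple of $\la y,x\ra$. Hence the two derivatives of $K(y,x)$ agree, and integration by parts gives
\[
\nabla_\eta K\psi=-K\left(\nabla_\eta\psi-2\kappa f\psi\right)\ . \tag{4.5}
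\]
In the compact case, where the kernel is discontinuous, (4.5) follows by changing variables in $\sgn\la e^{-i\tau A}y,x\ra=\sgn\la y,e^{-i\tau A}x\ra$ and then differentiating in $\tau$. In the other cases the kernel is smooth. We only need $\psi=\la\,\cdot\,,z\ra^k$, whose decay for large $k$ dominates the growth of the volume and of the other factors.

Both $\psi$ and $\xi_f\psi$ are holomorphic, so they are fixed by $K$. Also $\nabla_\eta\psi=-i\nabla_{v_f}\psi=-i\xi_f\psi-kf\psi$. Thus (4.5) reads
\[
(k+2\kappa)\,K(f\psi)=-kf\psi-2i\,\xi_f\psi\ .
\]
It follows that $f\psi+i\xi_f\psi/(k+\kappa)$ is an eigenfunction with the stated eigenvalue. It is nonzero because $f\psi$ is not holomorphic. The eigenvalue is at most $-1$ when $\kappa\le0$, while for compact type $K^N\to\Pi$ by Theorem 4.1. \ $\square$

\ex{Example} On $S^2$ we have $r=p_1=1$, the spin is $s=k/2$ and $d_k=s+1$. Also $k\A=s\Omega$, where $\Omega$ is the solid angle. The space $\mathcal{L}_k$ contains each spin $j=s,s+1,\dots$ once. By (4.2), for closed geodesic polygons with $N\ge2$ vertices,
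\[
(s+1)^N\int_{(S^2)^N}e^{is\Omega}\,dx_1\cdots dx_N=\sum_{j\ge s}(2j+1)\left[(-1)^{j-s}\,\frac{s(s+1)}{j(j+1)}\right]^N . \tag{4.6}
\]
For $N=2$ the sum telescopes to $(s+1)^2$, as it must, since then $\Omega=0$. As $N\to\infty$ it tends to $2s+1$, the number of spin states. The first correction comes from the eigenvalue $-s/(s+2)$ of Proposition 4.1, with $\kappa=2$.

\section{Convergence of the Path Integral}

We first name the limits. To broken trajectories we associate the quantum hamiltonian
\[
\hat h=-i\hbar\,\Pi\,\xi_h\,\Pi=\mathcal{T}\left(h-\tfrac{\hbar}{2}\Delta h\right)\ . \tag{5.1}
\]
This is the operator of Kostant and Souriau. The second equality is Tuynman's \cite{Tu}; it follows by parts from $\mathrm{div}(v_h^{1,0})=\frac i2\Delta h$. To polygons we associate
\[
\hat h=\Pi K_h\Pi\ ,\qquad K_h(y,x)=K(y,x)\,h(y,x,t')\ . \tag{5.2}
\]
In both cases $\hat h$ is self-adjoint. Let $U=U(t)$ be the unitary operator on $\H_k$ which solves $i\hbar\,\dot U=\hat hU$ with $U(0)=1$, extended by zero on $\H_k^\perp$. Constants $C$ may depend on $M$, $h$ and $t$, but never on $k$ or $N$.

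\st{Theorem 5.1} {\it On every integral coadjoint orbit of a compact Lie group, and for every $\hbar=1/k$, the integrals (3.3) and (3.4) converge to the kernel of $U$, uniformly in the endpoints. The integrals $\int I_N(x,x)\,dx$ over closed paths converge to $\Tr U$. More precisely, for broken trajectories and all $N\ge2$,}
\[
\|U_N-U\|\le\frac{C}{N\hbar}\ ,\qquad \sup_{x,y}|I_N(y,x)-U(y,x)|\le\frac{C}{N\hbar^{2n+1}}\ . \tag{5.3}
\]
{\it For polygons and $N\ge C\hbar^{-2n-3}$,}
\[
\|U_N-U\|\le\frac{C}{N\hbar^{2n+3}}\ ,\qquad \sup_{x,y}|I_N(y,x)-U(y,x)|\le\frac{C}{N\hbar^{4n+3}}\ . \tag{5.4}
\]

\gap
We prepare the proof with two lemmas, writing $\Pi'=1-\Pi$.

\st{Lemma 5.1} {\it Let $S_1,\dots,S_N$ be bounded operators on $\mathcal{L}_k$, let $W_1,\dots,W_N$ be unitary operators on $\H_k$, and let $0<\gamma\le1$. Suppose that}
\[
\|\Pi S_j\Pi-W_j\Pi\|\le a\ ,\quad \|\Pi S_j\Pi'\|,\ \|\Pi'S_j\Pi\|\le b\ ,\quad \|\Pi'S_j\Pi'\|\le1-\gamma\ .
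\]
{\it If $\delta:=Na+Nb^2/\gamma+2b/\gamma\le1/2$, then $\|S_N\cdots S_1-W_N\cdots W_1\Pi\|\le4\delta+e^{-\gamma N}$.}

\pf Take a unit vector $\psi_0$, and put $\psi_j=S_j\psi_{j-1}$ and $L=\max_j\|\psi_j\|\ge1$. From $\|\Pi'\psi_j\|\le(1-\gamma)\|\Pi'\psi_{j-1}\|+Lb$ we get
\[
\|\Pi'\psi_j\|\le(1-\gamma)^j+Lb/\gamma\ .
\]
Also $\|\Pi\psi_j-W_j\Pi\psi_{j-1}\|\le La+b\|\Pi'\psi_{j-1}\|$. These errors add up to at most $LNa+b/\gamma+LNb^2/\gamma$. Hence
\[
\|\psi_j-W_j\cdots W_1\Pi\psi_0\|\le L\delta+(1-\gamma)^j
\]
for every $j$. In particular $L\le2+L\delta$, so $L\le4$. \ $\square$

\st{Lemma 5.2} {\it For smooth $h$ we have $\|\Pi'\xi_h\Pi\|\le C$, uniformly in $k$.}

\pf We use two standard consequences of the Bochner--Kodaira formula \cite{MM}: $\|\nabla\psi\|^2\le Ck\|\psi\|^2$ for holomorphic $\psi$, and $\|\Pi'\chi\|^2\le Ck^{-1}\|\bar\partial\chi\|^2$ for smooth $\chi$.

Let $\psi\in\H_k$ and let $Z$ be a field of type $(0,1)$. The curvature term $-ik\,\omega(Z,v_h)=-ik\,Zh$ cancels the derivative of $ikh$ in (3.1), leaving
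\[
\nabla_Z(\xi_h\psi)=\nabla_{[Z,v_h]^{1,0}}\,\psi\ .
\]
Since $[Z,v_h]^{1,0}$ is tensorial in $Z$, we get $\|\bar\partial(\xi_h\psi)\|\le C\|\nabla\psi\|$. The two estimates now give the claim. \ $\square$

\par\vspace{0.3cm}\noindent{\it Proof of Theorem 5.1:}
Let $W(\tau,\tau')$ be the propagator of $\hat h$ on $\H_k$ from time $\tau'$ to time $\tau$, and put $W_j=W(t_j,t_{j-1})$.

We begin with broken trajectories. Let $\Phi(\tau,\tau')$ be the unitary evolution on $\mathcal{L}_k$ generated by $-\xi_h$. Duhamel's formula gives
\[
\Phi(\tau,\tau')\Pi-W(\tau,\tau')\Pi=-\int_{\tau'}^{\tau}\Phi(\tau,\sigma)\,\Pi'\xi_h\Pi\,W(\sigma,\tau')\Pi\,d\sigma\ . \tag{5.5}
\]
By Lemma 5.2 this has norm at most $C|\tau-\tau'|$, for either order of the two times. The same bound follows for $\Pi'\Phi\Pi$ and, by taking adjoints, for $\Pi\Phi\Pi'$. Multiplying (5.5) on the left by $\Pi$, we then obtain $\|\Pi\Phi_j\Pi-W_j\Pi\|\le C\varepsilon^2$.

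By Theorem 4.1, the operators $S_j=K\Phi_j$ satisfy the hypotheses of Lemma 5.1 with $a=C\varepsilon^2$, $b=C\varepsilon$ and $\gamma=\gamma_k$. Here $\delta\le Ck/N$ and $e^{-\gamma N}\le1/\gamma N\le Ck/N$. If $\delta>1/2$ the conclusion of the lemma holds trivially, because the $S_j$ are contractions. As $U_N=S_N\cdots S_1K$ and $\Pi K=\Pi$, the first bound in (5.3) follows.

For the kernels write $U_N=KEK$, with $E=\Phi_NS_{N-1}\cdots S_1$. The same argument, together with (5.5), gives $\|E-U\|\le Ck/N$. Now $KUK=U$, and each function $K(\cdot,x)$ has $L^2$ norm $d_k$. So the kernel of $U_N-U=K(E-U)K$ is bounded everywhere by $d_k^2\|E-U\|$. By (3.2), this is the second bound in (5.3).

For polygons, note that the norm of an integral operator is at most the supremum of its kernel, since $dx$ has total mass one. Hence
\[
\|K_j-K\|\le Cd_kk\varepsilon\ ,\qquad \|K_j-K+ik\varepsilon K_{h(t_j)}\|\le Cd_kk^2\varepsilon^2\ .
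\]
Moreover, the norm of $\hat h$ and its Lipschitz constant in time are at most $Cd_k$. It follows that $W_j=1-ik\varepsilon\hat h(t_j)+O(d_k^2k^2\varepsilon^2)$. For $N\ge Ck^{2n+3}$ we may thus apply Lemma 5.1 to $S_j=K_j$, with
\[
a=C(d_kk\varepsilon)^2\ ,\qquad b=Cd_kk\varepsilon\ ,\qquad \gamma=\gamma_k/2\ .
\]
Then $\delta\le Ck^{2n+3}/N$, which proves the first bound in (5.4). The same bound holds for $\|E-U\|$ with $E=K_{N-1}\cdots K_2$, and $U_N=K_NEK_1$. The kernels of $K_1$ and $K_N$ differ from that of $K$ by at most $Cd_kk\varepsilon$, so the second bound follows as before.

Finally, the statement on traces is obtained by integrating over the diagonal. \ $\square$

\gap
By (5.3), the continuum limit and the classical limit can be taken together, in operator norm, as soon as $N\hbar\to\infty$. {\it This condition cannot be relaxed.} For $h=0$ on an orbit with $\mathrm{Ric}=\kappa\,\omega$, Proposition 4.1 gives $\|U_N-U\|\ge(1+2\kappa\hbar)^{-N-1}$.

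\section{The Quantum Hamiltonians}

For the trapezoidal rule we have $K_h=\frac12(hK+Kh)$, so Theorem 4.1 gives exactly $\hat h=\mathcal{T}(h)$. Up to a constant, the adjoint of the map $\mathcal{T}$ is the covariant symbol $\sigma_B(x)=B(x,x)/\dim\H_k$. This is injective on operators $B$ on $\H_k$, whose kernels are holomorphic in one variable and antiholomorphic in the other. Hence $\mathcal{T}$ is onto, and {\it every smooth unitary evolution on $\H_k$ is given by an integral (3.4) with real action}. Taking for $M$ a product of spheres, this includes all finite systems of interacting spins.

Next we consider the generators of the group.

\st{Corollary 6.1} {\it Let $A(t')$ be a smooth path in the Lie algebra of $G$, let $\dot g=Ag$ with $g(0)=1$, and take $h(x,t')=\mathrm{Im}\la A(t')x,x\ra$. If $\chi_k$ is the character of $\H_k$, the integral over closed broken trajectories satisfies}
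\[
\left|\int I_N(x,x)\,dx-\chi_k(g(t))\right|\ \le\ d_k^2\,(1-\gamma_k)^{N-1}\ . \tag{6.1}
\]

\pf Here $\xi_h(x)=Ax$, so each $\Phi_j$ is the action of an element of $G$ and commutes with $K$. Thus $U_N=\Pi\Phi+(K-\Pi)^{N+1}\Phi$, where $\Phi$ is the action of $g(t)$. The first term has trace $\chi_k(g(t))$. In the second we estimate two factors $K-\Pi$ in Hilbert--Schmidt norm, by $d_k$, and the others by (4.1). \ $\square$

\gap
This is the formula for characters and Wilson loops proposed in \cite{AFS}\cite{DP}. It holds with no regulator and no shift of the weight.

Finally we come to the central rule. A {\it polynomial} hamiltonian is the restriction to $M$ of a polynomial on the dual of the Lie algebra.

\st{Proposition 6.1} {\it Let $M$ be symmetric and $h$ a real polynomial. For large $k$, the central rule gives $\hat h=\mathcal{T}(h_k)$, where $h_k$ lies in a fixed finite dimensional space of polynomials and has a full asymptotic expansion}
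\[
h_k\ \sim\ h-\tfrac{\hbar}{4}\Delta h+\cdots\ . \tag{6.2}
\]

\pf Each irreducible representation occurs at most once in $L^2(M)$, because $M$ is symmetric, and $h$ has finitely many components. So we may assume that $h$ lies in one of them. The equivariant maps $h\mapsto\sigma_{\mathcal{T}(h)}$ and $h\mapsto\sigma_{\hat h}$ then act by real scalars $b_k$ and $w_k$. If $b_k\ne0$, injectivity of the symbol gives $\hat h=\mathcal{T}(w_kh/b_k)$.

At a point $o$ we have
\begin{align*}
\sigma_{\mathcal{T}(h)}(o)&=\dim\H_k\int|\la x,o\ra|^{2k}\,h(x)\,dx\ ,\\
\sigma_{\hat h}(o)&=d_k\dim\H_k\iint\big(\la o,y\ra\,\sgn\la y,x\ra\,\la x,o\ra\big)^k\,h(m)\,dx\,dy\ .
\end{align*}
Both integrands are exponentially small unless the variables are near $o$, and there they are smooth. In normal coordinates at $o$, the two functions raised to the power $k$ are
\[
e^{-|x|^2/2+O(4)}\qquad\mbox{and}\qquad e^{-(|x|^2+|y|^2)/4+i\omega(x,y)/2+O(4)}\ ,
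\]
and $m=\frac12(x+y)+O(3)$. The intermediate orders vanish by symmetry under the reflection at $o$.

Stationary phase \cite[Theorem 7.7.5]{Ho} gives full expansions in $\hbar$. Both integrals equal $1$ for $h=1$. Hence the term of order $\hbar$ is the gaussian average of the quadratic Taylor term of $h$. In the first integral each coordinate has variance $\hbar$. In the second, put $x=m-z$ and $y=m+z$. The gaussian becomes $e^{-(|m|^2+|z|^2)/2\hbar+i\omega(m,z)/\hbar}$, and integration over $z$ leaves a multiple of $e^{-|m|^2/\hbar}$, of variance $\hbar/2$. Therefore
\[
b_kh\sim h+\tfrac\hbar2\Delta h+\cdots\ ,\qquad w_kh\sim h+\tfrac\hbar4\Delta h+\cdots\ ,
\]
and (6.2) follows. \ $\square$

\gap
Thus, to first order in $\hbar$, the function $h$ lies halfway between the covariant and the Toeplitz symbols of $\hat h$. This is the property which characterizes the Weyl symbol on flat space.

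\section{The Central Variational Principle}

Let $M$ be symmetric, with reflections $\mathcal{R}_m$, and let $h$ be autonomous, with flow $\varphi_t$. Denote by $D_m$ the open set of points $x$ for which $\mathcal{R}_mx$ is outside the cut locus of $x$ and $m$ is the midpoint of the shortest geodesic between them. The sum over all paths centered on $m$ is
\[
Z_N(m,t)=2^n\int_{D_m}I_N(\mathcal{R}_mx,x)\,dx\ . \tag{7.1}
\]
By Theorem 5.1 it has a limit $Z_\infty(m,t)$.

The classical trajectories $\nu$ centered on $m$ are those which start at a fixed point $x_\nu\in D_m$ of $\mathcal{R}_m\varphi_t$. Their actions $\Psi_\nu(m,t)=\A(\nu)-\int_\nu h\,dt'$ are the central actions of \cite{RO}. We call $m$ {\it regular} if all fixed points of $\mathcal{R}_m\varphi_t$ in the closure of $D_m$ are nondegenerate and lie in $D_m$. Nondegeneracy means that $m$ is not on a central caustic. For small $t$ every $m$ is regular, with a single trajectory, because the only fixed point of $\mathcal{R}_m$ in that closure is $m$, where its derivative is $-1$.

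We use the following known result \cite{Ch2}\cite{CL}\cite{Ze}; see also \cite{Io}. Let $U=e^{-ikt\mathcal{T}(h_k)}$, where $h_k$ is real and has an asymptotic expansion in $C^\infty(M)$ with leading term $h$. Then the kernel of $U$ is $O(k^{-\infty})$, uniformly away from the graph of $\varphi_t$. Further, let $\tilde R$ be a connection preserving automorphism of $Y$ covering a holomorphic isometry $R$. Let $x_0$ be a nondegenerate fixed point of $R\varphi_t$, with $\tilde R\tilde\varphi_tx_0=e^{-iS}x_0$. If the smooth function $w$ equals $1$ near $x_0$ and has no other fixed point in its support, then
\[
\int w(x)\,U(\tilde R^{-1}x,x)\,dx=\frac{u\,e^{ikS}}{|\det(1-d_{x_0}(R\varphi_t))|^{1/2}}+O(1/k)\ , \tag{7.2}
\]
where $u$ has modulus one and is independent of $k$.

\st{Theorem 7.1} {\it Consider broken trajectories or the trapezoidal rule with $h$ smooth, or the central rule with $h$ polynomial. If $m$ is regular then, as $\hbar\to0$ with $\hbar^{-4n-4}\le N\le\infty$,}
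\[
Z_N(m,t)=\sum_\nu\frac{2^n\,u_\nu\,e^{i\Psi_\nu(m,t)/\hbar}}{|\det(1-d_{x_\nu}(\mathcal{R}_m\varphi_t))|^{1/2}}+O(\hbar)\ . \tag{7.3}
\]
{\it The sum is over the classical trajectories centered on $m$, and the $u_\nu$ are constants of modulus one.}

\pf By Theorem 5.1 we may replace $I_N$ by the kernel of $U$, with error $O(\hbar)$. By (5.1) and $\S$ 6, the operator $U$ has the form required for (7.2).

Let $\tilde R$ be the lift of $\mathcal{R}_m$ which is the identity on the fiber over $m$. It is an involution and reverses the horizontal lift of every geodesic through $m$. So for $x\in D_m$ it is the horizontal transport along the shortest geodesic from $x$ to $\mathcal{R}_mx$. By Lemma 3.1, the vectors $x$ and $\tilde Rx$ are in phase, and the integrand in (7.1) is $U(\tilde Rx,x)$.

By regularity, the indicator function of $D_m$ may be replaced by a sum of cutoffs at the points $x_\nu$, with error $O(k^{-\infty})$. Finally, $\tilde R\tilde\varphi_tx_\nu$ is obtained by transporting $x_\nu$ along $\nu$ and back along the geodesic, and multiplying by $e^{i\int h\,dt'}$. It thus equals $e^{-i\Psi_\nu}x_\nu$, and (7.2) gives (7.3). \ $\square$

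\section{Conclusion}

On a compact coadjoint orbit, the rule of Dirac and Feynman can be read literally. Paths are weighted by their real action alone, their vertices are distributed by the Liouville measure, and the limit is an irreducible unitary quantum theory. On a symmetric space the integral is defined by $h$, $\omega$ and the shortest geodesics, and the space of holomorphic sections appears only in the answer. The central variational principle is then the classical limit of a convergent sum over histories.

The result has limits which should be stated. The total variation of the $N$-th integral grows like $d_k^N$, so convergence is due to cancellation and we do not obtain a measure on paths. The powers of $\hbar$ in (5.4) come from crude kernel bounds and are not claimed to be optimal. Lastly, the proof uses homogeneity in an essential way. Whether a version of Theorem 4.1 survives on other K\"ahler manifolds of positive Ricci curvature is left open.

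\section*{Appendix}

\noindent{\it Proof of Lemma 4.1:}
Let $N^\pm$ be the maximal unipotent subgroups of the complexified group, and let $A$ be the positive part of its complex torus. Let $w_j$ be the product of the first $j$ letters of the reduced word, so that $\beta_j$ is the image of a simple root under $w_{j-1}$. The image of the positive system under $w_{j-1}$ is
\[
\{-\beta_1,\dots,-\beta_{j-1},\ \beta_j,\dots,\beta_r\}\ ,
\]
and $\beta_j$ is simple in it. Its half sum is $\rho-\sum_{i<j}\beta_i$. Pairing with $\beta_j^\vee$ we get
\[
\sum_{i<j}\la\beta_i,\beta_j^\vee\ra=p_j-1\ . \tag{A.1}
\]
Let $N_j^-$ be the subgroup with roots $-\beta_1,\dots,-\beta_j$, and $N_j^+$ the subgroup with roots $\beta_{j+1},\dots,\beta_r$. Then $Q_j=N^-_{j-1}N_j^+$ is the unipotent radical of a parabolic subgroup containing $\iota_j(SL(2,\C))$, and so it is normalized by that subgroup.

Write $a_j=a(u_j)$ and $\iota_j(u_j)=n_{-\beta_j}(z_j)\,b_j$. Here $z_j\in\C$ is a coordinate on $\Sigma$, with $a_j^{-2}=1+|z_j|^2$, and $b_j$ is $a_j^{\beta_j^\vee}$ times an element of the root group of $\beta_j$. We claim that
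\[
\iota_j(u_j)\cdots\iota_1(u_1)\ \in\ n_j\prod_{i\le j}a_i^{\beta_i^\vee}\,N^+\ , \tag{A.2}
\]
where $(z_1,\dots,z_j)\mapsto n_j$ is a diffeomorphism onto $N_j^-$, under which Haar measure becomes $\prod_{i\le j}a_i^{2-2p_i}d^2z_i$.

Assume this for $j-1$. Decompose $b_jn_{j-1}b_j^{-1}=n'n''$ in $Q_j$, with $n'\in N^-_{j-1}$ and $n''\in N_j^+$. Since $N^+$ is normal in $AN^+$, (A.2) holds with $n_j=n_{-\beta_j}(z_j)\,n'$. The element $b_j$ normalizes both $Q_j$ and $N_j^+$, and $n_{j-1}\mapsto n'$ is the induced diffeomorphism of $Q_j/N_j^+\simeq N^-_{j-1}$. It multiplies the invariant measure by the real determinant of $\mathrm{Ad}(b_j)$ on the quotient of the Lie algebras. By (A.1) this is $a_j^{2-2p_j}$, which proves the claim.

Now take $j=r$. For any dominant weight $\mu$ with unit highest weight vector $v_\mu$, (A.2) gives
\[
uv_\mu=\prod_ja_j^{\la\mu,\beta_j^\vee\ra}\ n_rv_\mu\ .
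\]
For $\mu=\lambda$ this gives the formula for $\la uv,v\ra$, since $\la n_rv,v\ra=1$. For $\mu=\rho$ it gives $|n_rv_\rho|=\prod_ja_j^{-p_j}$. On the open cell $N^-$ of $G/T$, the invariant measure is proportional to $|n_rv_\rho|^{-4}dn_r$, hence to
\[
\prod_ja_j^{2p_j-2}\cdot a_j^4\,d^2z_j\ .
\]
Finally, $a^4d^2z$ is proportional to $du$, and $\int_\Sigma p\,a^{2p-2}du=1$. \ $\square$

\vspace{0.3cm}
\noindent{\it Proof of Lemma 4.2:}
The operator commutes with the diagonal subgroup, so it preserves each weight line. With $\tau=a(u)^2$, the diagonal matrix element of $u\in\Sigma$ at weight $2s$ is Wigner's function $\tau^sP_l^{(0,2s)}(2\tau-1)$. By Rodrigues' formula for Jacobi polynomials, it equals
\[
\frac{(-1)^l}{l!}\,\tau^{-s}\frac{d^l}{d\tau^l}\left[\tau^{2s+l}(1-\tau)^l\right]\ .
\]
We multiply by $\tau^{q-1}$ and integrate by parts $l$ times over $[0,1]$. There are no boundary terms, since $q+s>0$. The result is
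\[
\prod_{i=1}^l(q-s-i)\cdot\frac1{l!}\int_0^1\tau^{q+s-1}(1-\tau)^l\,d\tau=\frac1{q+s}\prod_{i=1}^l\frac{q-s-i}{q+s+i}\ .\qquad\square
\]

\begin{thebibliography}{99}

\bibitem{AFS} A. Alekseev, L. Faddeev, S. Shatashvili, Quantization of symplectic orbits of compact Lie groups by means of the functional integral, J. Geom. Phys. 5 (1988).

\bibitem{AST} R. M. Asherova, Yu. F. Smirnov, V. N. Tolstoy, Projection operators for simple Lie groups, Theoret. Math. Phys. 8 (1971).

\bibitem{Bc} S. Berceanu, Coherent states, phases and symplectic areas of geodesic triangles, preprint (1999).

\bibitem{Be} F. A. Berezin, Feynman path integrals in a phase space, Sov. Phys. Usp. 23 (1980).

\bibitem{BLW} B. Bodmann, H. Leschke, S. Warzel, A rigorous path integral for quantum spin using flat-space Wiener regularization, J. Math. Phys. 40 (1999).

\bibitem{Ch1} L. Charles, Feynman path integral and Toeplitz quantization, Helv. Phys. Acta 72 (1999).

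\bibitem{Ch2} L. Charles, A Lefschetz fixed point formula for symplectomorphisms, J. Geom. Phys. 60 (2010).

\bibitem{CL} L. Charles, Y. Le Floch, Quantum propagation for Berezin--Toeplitz operators, preprint (2020).

\bibitem{DK} I. Daubechies, J. R. Klauder, Quantum-mechanical path integrals with Wiener measure for all polynomial Hamiltonians II, J. Math. Phys. 26 (1985).

\bibitem{DP} D. Diakonov, V. Petrov, A formula for the Wilson loop, Phys. Lett. B 224 (1989).

\bibitem{FH} R. P. Feynman, A. R. Hibbs, {\it Quantum Mechanics and Path Integrals}, McGraw-Hill, 1965.

\bibitem{GK} S. G. Gindikin, F. I. Karpelevich, Plancherel measure for symmetric Riemannian spaces of non-positive curvature, Dokl. Akad. Nauk SSSR 145 (1962).

\bibitem{HS} R. Hadani, A. Singer, Representation theoretic patterns in three-dimensional cryo-electron microscopy II, Found. Comput. Math. 11 (2011).

\bibitem{He} S. Helgason, {\it Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

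\bibitem{HO} V. M. Ho, G. \'Olafsson, The $\mathrm{Cos}^\lambda$ transform on line bundles over compact Hermitian symmetric spaces, preprint.

\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Io} L. Ioos, Geometric quantization of Hamiltonian flows and the Gutzwiller trace formula, arXiv:1905.03027.

\bibitem{Kl} J. R. Klauder, Path integrals and stationary-phase approximations, Phys. Rev. D 19 (1979).

\bibitem{KS} A. W. Knapp, E. M. Stein, Intertwining operators for semisimple groups, Ann. of Math. 93 (1971).

\bibitem{Lu} J.-H. Lu, Coordinates on Schubert cells, Kostant's harmonic forms, and the Bruhat Poisson structure on $G/B$, Transform. Groups 4 (1999).

\bibitem{MM} X. Ma, G. Marinescu, {\it Holomorphic Morse Inequalities and Bergman Kernels}, Birkh\"auser, 2007.

\bibitem{MW} T. M\"obus, M. M. Wolf, Quantum Zeno effect generalized, J. Math. Phys. 60 (2019).

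\bibitem{NR} H. B. Nielsen, D. Rohrlich, A path integral to quantize spin, Nucl. Phys. B 299 (1988).

\bibitem{Oz} A. M. Ozorio de Almeida, The Weyl representation in classical and quantum mechanics, Phys. Rep. 295 (1998).

\bibitem{RO} P. de M. Rios, A. Ozorio de Almeida, A variational principle for actions on symmetric symplectic spaces, arXiv:math-ph/0203012.

\bibitem{RT} P. de M. Rios, G. M. Tuynman, On Weyl quantization from geometric quantization, arXiv:math-ph/0201044.

\bibitem{Tu} G. M. Tuynman, Quantization: towards a comparison between methods, J. Math. Phys. 28 (1987).

\bibitem{We} A. Weinstein, Traces and triangles in symmetric symplectic spaces, Contemp. Math. 179 (1994).

\bibitem{Ze} S. Zelditch, Index and dynamics of quantized contact transformations, Ann. Inst. Fourier 47 (1997).

\end{thebibliography}

\end{document}
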